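\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\integer{{\mathbb Z}}
\newcommand\cover[1]{\widetilde{#1}}
\newcommand\apcomplete[1]{\widehat{#1}^{a}_{p}}
\title[The $p$-complete Ganea conjecture]{An elementary proof of the $p$-complete Ganea Conjecture for co-H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{co-H-space, Ganea's conjecture, almost completion, idempotent}
\subjclass[2020]{Primary 55P45}
\begin{document}

\begin{abstract}
A short proof is given of the theorem of Hubbuck and Iwase that, after almost $p$-completion, a finite connected co-H-space splits into circles and a simply-connected finite co-H-space. The equivalence comes from a map of finite complexes, which can be chosen to serve for any given finite set of primes.
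\end{abstract}
\maketitle

\section{Fundamentals and Results}

The fundamental group of a suspension is carried by a bunch of circles which splits off as a wedge summand. A co-H-space is only a homotopy retract of a suspension, and the retraction need not respect this splitting. The discrepancy is recorded by an idempotent acting on the homology of the universal cover. With finite coefficients this idempotent lies in the group ring of a free group over a finite ring, where it can be dealt with by elementary algebra.

Throughout, we work with based spaces of CW homotopy type, based maps and based homotopies. We call $X$ a co-H-space if some map $X\to X\vee X$ becomes homotopic to $1_X$ after each of the two projections.

Ganea asked in Problem 10 of \cite{Ganea:problems} whether every co-H-space is equivalent to a wedge of circles and a simply-connected space. The answer is positive when the comultiplication is associative, by Berstein and Dror \cite{BD}, and in the almost rational setting, by Henn \cite{Henn}. Iwase \cite{Iwase} found finite counterexamples to the general statement. Hubbuck and Iwase \cite{HI} then proved a $p$-complete version for finite complexes, which is the subject of this note.

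Let $X$ be a finite connected CW complex which is a co-H-space. Its fundamental group $\pi$ is free \cite{EG} and of finite rank. Choose a finite bunch of circles $B$ and a map $B\to X$ inducing an isomorphism of fundamental groups. Passing to a mapping cylinder, we regard $B$ as a subcomplex of $X$. The cofibre $C=X/B$ is a finite complex, and is simply connected by van Kampen's theorem.

For a prime $p$, the almost $p$-completion $\apcomplete{X}$ is the fibrewise $p$-completion of the classifying map $j:X\to B$, whose homotopy fibre is the universal cover $\cover{X}$. Apart from textbook topology and algebra, we use two results.
\begin{enumerate}
\item[(1.1)] For a connected co-H-space $X$, the evaluation $\Sigma\Omega X\to X$ has a right homotopy inverse \cite{Ganea:cogroups}.
\item[(1.2)] A map of fibrations over $B$ which induces an isomorphism on the mod $p$ homology of the fibres becomes a homotopy equivalence over $B$ after fibrewise $p$-completion \cite[I.5.5 and I.8]{BK}.
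\end{enumerate}

Our purpose is to prove the following.

\begin{thm}[Hubbuck and Iwase]\label{thm:main}
Let $X$ be a finite connected CW complex which is a co-H-space, with $B$ and $C$ as above. Then the simply-connected finite complex $C$ is a co-H-space, and for every prime $p$ there is a homotopy equivalence $\apcomplete{(B\vee C)}\simeq\apcomplete{X}$ over $B$.
\end{thm}

We deduce the equivalence from a sharper statement in which no completion appears.

\begin{thm}\label{thm:map}
For every integer $m\geq2$ there is a map $f:B\vee C\to X$, equal to the identity on $B$, which induces an isomorphism on the $\integer/m$-homology of universal covers.
\end{thm}

Taking $m$ to be a product of distinct primes gives one map which becomes an equivalence after almost completion at each of them.

The plan of dominating $X$ by a wedge of $B$ and a suspension, and then correcting a map $C\to X$, is due to Iwase, Saito and Sumi \cite{ISS}. From \cite{HI}, the only earlier proof of Theorem \ref{thm:main} that we know, we take the form of the correction and the idea of comparing an idempotent with its augmentation modulo a radical. That proof completes the spaces first. It therefore works with completed infinite wedges, and with the theory of Hubbuck and Xu for the compact near-algebra of self-maps of a completed suspension and its topological radical. It then diagonalizes matrices by a theorem of Bass, constructs maps in both directions, and ends by adapting an argument of \cite{BD}.

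None of those steps is needed here. Before completion, the endomorphisms of homology which are induced by maps form exactly a group ring $A\pi$ with $A$ finite (Lemma \ref{lem:realize}). The theorem then reduces to one fact about idempotents in $A\pi$, which we prove directly in Section \ref{sect:algebra} by choosing a smallest presentation of a module.

\section{Finite co-H-complexes and their self-maps}

A map between complexes containing $B$ is said to be \emph{under $B$} if it is the identity on $B$. For such a map $\phi$, we write $\phi'$ for the induced map of the quotients by $B$. The first lemma is the domination of \cite{ISS}, proved along the lines of Theorem 2.1 of \cite{HI}.

\begin{lem}\label{lem:dominate}
There are a simply-connected finite suspension $W$ and maps under $B$
\[
X\xrightarrow{\ \sigma\ }B\vee W\xrightarrow{\ \rho\ }X
\]
with $\rho\sigma\simeq1_X$. The composite $\rho'\sigma':C\to W\to C$ induces the identity in homology with any coefficients, and $C$ is a co-H-space.
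\end{lem}

\begin{proof}
As $X$ is compact and $\Omega X$ has CW homotopy type, (1.1) gives a finite complex $K$ and maps $s:X\to\Sigma K$ and $r:\Sigma K\to X$ with $rs\simeq1_X$. We replace $\Sigma K$ by the equivalent complex $B_1\vee W$, where $B_1$ is a bunch of circles and $W$ is the suspension of the wedge of the components of $K$. Since $\pi_1(B)=\pi_1(X)$, the restriction $r|_{B_1}$ deforms to a map $q:B_1\to B$. Put $\rho=(1_B,r|_W)$ and $\sigma=(q\vee1_W)s$, so that $\rho\sigma\simeq1_X$. As $\rho$ is an isomorphism on fundamental groups, $\sigma|_B$ is homotopic to the inclusion. By homotopy extension we may take $\sigma$ to be under $B$.

Now $B$ is a retract of $X$, so $H_*(X)\to H_*(C)$ is onto with any coefficients. Hence $(\rho\sigma)_*=1$ implies $(\rho'\sigma')_*=1$. By Whitehead's theorem $\rho'\sigma'$ is a homotopy equivalence. Thus $C$ is a homotopy retract of $W$, and so is a co-H-space.
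\end{proof}

Fix $k=\integer/m$. For a connected space $Y$, put $h(Y)=\tilde H_*(\cover{Y};k)$. Based lifts make $h$ a homotopy functor. If $Z$ is simply connected, the universal cover of $B\vee Z$ is the tree $\cover{B}$ with a copy $gZ$ of $Z$ attached at each vertex $g\in\pi$. Collapsing the tree is a homotopy equivalence onto $\bigvee_g gZ$ which commutes with the action of $\pi$. Hence, naturally in $Z$,
\begin{equation}\label{eq:cover}
h(B\vee Z)=k\pi\otimes_k\tilde H_*(Z;k).
\end{equation}

Let $V=\tilde H_*(W;k)$, and let $A$ be the set of endomorphisms of $V$ induced by self-maps of $W$. Maps out of a suspension can be added and subtracted, with the corresponding effect in reduced homology. So $A$ is a ring, and it is finite because $V$ is finite. The group ring $A\pi$ acts faithfully on $h(B\vee W)=k\pi\otimes_kV$ by
\[
(ag)(\gamma\otimes v)=\gamma g^{-1}\otimes av
\qquad(a\in A,\ g,\gamma\in\pi,\ v\in V),
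\]
and we regard it as a ring of $k\pi$-linear endomorphisms of $h(B\vee W)$. Let $\epsilon:A\pi\to A$ be the augmentation, $\epsilon(\sum a_gg)=\sum a_g$.

\begin{lem}\label{lem:realize}
As $\phi$ runs over the self-maps of $B\vee W$ under $B$, the endomorphisms $h(\phi)$ are exactly the elements of $A\pi$. Moreover $\epsilon(h(\phi))=\phi'_*$.
\end{lem}

\begin{proof}
The endomorphism $h(\phi)$ is $k\pi$-linear, since $\phi$ induces the identity of $\pi$. On $1\otimes V$ it is induced by the map $\lambda:W\to\bigvee_g gW$ obtained by lifting $\phi|_W$ and collapsing the tree. Let $a_g\in A$ be induced by $\lambda$ followed by the projection to $g^{-1}W=W$. By compactness almost all $a_g$ vanish, and $\lambda_*(v)=\sum g^{-1}\otimes a_gv$. Thus $h(\phi)=\sum a_gg$. Following $\lambda$ by the folding map gives $\phi'$, so $\phi'_*=\sum a_g$.

Conversely, given a finite sum $\sum a_gg$, choose maps $W\to g^{-1}W$ inducing the $a_g$, and add them in any order to get $\lambda:W\to\bigvee_g gW$. Up to homotopy, $\lambda$ is a map into the universal cover of $B\vee W$. Project it to $B\vee W$ and extend by the identity of $B$. The resulting map $\phi$ has $h(\phi)=\sum a_gg$.
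\end{proof}

\section{Idempotents over finite rings}\label{sect:algebra}

Fix a basis of the free group $\pi$. A \emph{letter} is a basis element or the inverse of one, and $|g|$ is the length of $g$ as a reduced word. Modules are left modules.

The next lemma is not new: by Wedderburn's theorems, it follows from the freeness of projective modules over free group algebras \cite{Bass,Cohn,Lewin}. We give a direct proof which uses none of these results. Presenting a module by the overlaps $T\cap xT$ is the method of Higman and Waldhausen, developed for free groups by Ranicki and Sheiham \cite{RS}. Our choice of a smallest $T$ resembles the minimal lattices of Farber \cite{Farber}. A different proof of freeness using the tree of $\pi$ was given by Hog-Angeloni \cite{HA}.

\begin{lem}\label{lem:semisimple}
Let $S$ be a finite semisimple ring and $R=S\pi$. If $e\in R$ is an idempotent with augmentation $e_0\in S$, then $Re\cong Re_0$ as $R$-modules.
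\end{lem}

\begin{proof}
Put $M=Re$. For a finite $S$-submodule $T\subset M$ and a letter $x$, write
\[
T_x=T\cap xT,\qquad\text{so that}\qquad T_x=xT_{x^{-1}}.
\]
Call an $S$-linear map $\theta$ from $T$ to an $R$-module \emph{compatible} if
\begin{equation}\label{eq:compatible}
\theta(v)=x\,\theta(x^{-1}v)\qquad\text{for every letter $x$ and every $v\in T_x$.}
\end{equation}
The conditions for $x$ and for $x^{-1}$ are equivalent. Say that $T$ \emph{presents} $M$ if it generates $M$ over $R$ and every compatible map on $T$ extends to an $R$-linear map on $M$. We show that a smallest such $T$ has no overlaps.

\smallskip
\emph{Step 1: some $T$ presents $M$.}
Write $e=\sum_{|g|\leq d}s_gg$ and take $T=\sum_{|g|\leq d}Sge$. If $\theta$ is compatible, induction on $|g|$ gives $\theta(ge)=g\theta(e)$ for $|g|\leq d$. Therefore $e\theta(e)=\theta(e^2)=\theta(e)$, and the $R$-linear map $v\mapsto v\theta(e)$ on $M\subset R$ extends $\theta$.

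\smallskip
From now on, let $T$ present $M$ and have as few elements as possible.

\smallskip
\emph{Step 2: for each letter $x$, we have $T_x\subset\sum_{y\neq x}T_y$.}
Suppose that $T_x$ is not contained in $U=\sum_{y\neq x}T_y$. By semisimplicity, the non-zero submodule $(U+T_x)/U$ has a complement $T'/U$ in $T/U$. Then
\[
U\subset T'\subsetneq T,\qquad T=T'+T_x,\qquad x^{-1}T_x=T_{x^{-1}}\subset T'.
\]
In particular $T'$ generates $M$. Let $\theta$ be compatible on $T'$, and extend it to $T$ by setting $\theta(v)=x\theta(x^{-1}v)$ for $v\in T_x$. The two definitions agree on $T'\cap T_x$, which lies in $T'\cap xT'$. The extension satisfies \eqref{eq:compatible} for $x$ by construction, and hence for $x^{-1}$. It satisfies \eqref{eq:compatible} for every other letter $y$, because $T_y$ and $y^{-1}T_y=T_{y^{-1}}$ both lie in $T'$. So $\theta$ extends to $M$. Thus $T'$ presents $M$, contrary to the choice of $T$.

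\smallskip
\emph{Step 3: every $T_x$ is zero.}
Step 2, applied to $x^{-1}$, gives
\[
T_x=xT_{x^{-1}}\subset\sum_{y\neq x^{-1}}xT_y.
\]
Iterate this inclusion. The restriction $y\neq x^{-1}$ means that only reduced words arise, so $T_x\subset\sum_{|g|=n}gT$ for every $n$. Choose $\ell$ so that all elements of the finite set $T\subset S\pi$ are supported on words of length at most $\ell$. An element of $T_x$ is then supported on words whose length is both at most $\ell$ and at least $n-\ell$. Taking $n>2\ell$ shows that it is zero.

\smallskip
By Step 3, every $S$-linear map from $T$ to an $R$-module is compatible. In particular $v\mapsto1\otimes v$ extends to a map $M\to R\otimes_ST$, which is inverse to multiplication. Hence $Re\cong R\otimes_ST$. Applying $S\otimes_R-$ along the augmentation gives $Se_0\cong T$, and so $Re\cong R\otimes_SSe_0\cong Re_0$.
\end{proof}

The usual lifting through a nilpotent ideal removes the semisimplicity.

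\begin{prop}\label{prop:idempotent}
Let $A$ be a finite ring and $e\in A\pi$ an idempotent with augmentation $e_0$. There is an element $u\in A\pi$ which maps $e_0H$ bijectively onto $eH$ for every $A\pi$-module $H$.
\end{prop}

\begin{proof}
The radical $J$ of $A$ is nilpotent and $S=A/J$ is semisimple. So the kernel $J\pi$ of $A\pi\to R=S\pi$ is nilpotent. Denote images in $R$ by bars. Lemma \ref{lem:semisimple} gives an isomorphism $R\bar e\to R\bar e_0$. It and its inverse are right multiplications by elements $\bar u\in\bar eR\bar e_0$ and $\bar w\in\bar e_0R\bar e$, which satisfy $\bar u\bar w=\bar e$ and $\bar w\bar u=\bar e_0$. Lift these to $u\in e(A\pi)e_0$ and $w\in e_0(A\pi)e$. Then $e-uw$ and $e_0-wu$ are nilpotent, so $uw$ is bijective on $eH$ and $wu$ is bijective on $e_0H$. Therefore $u:e_0H\to eH$ is bijective.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:map}}

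\begin{proof}[Proof of Theorem \ref{thm:map}]
Take $W$, $\sigma$ and $\rho$ from Lemma \ref{lem:dominate}, and put $H=h(B\vee W)$. Since $h(\rho)h(\sigma)=1$, the endomorphism $e=h(\sigma\rho)$ is idempotent, and $h(\rho)$ maps $eH$ isomorphically onto $h(X)$. By Lemma \ref{lem:realize}, $e$ lies in $A\pi$ and has augmentation $e_0=\sigma'_*\rho'_*$. Since $\rho'_*\sigma'_*=1$, formula \eqref{eq:cover} shows that $h(1_B\vee\sigma')=1\otimes\sigma'_*$ maps $h(B\vee C)$ isomorphically onto $e_0H$.

Let $u$ be given by Proposition \ref{prop:idempotent}. By Lemma \ref{lem:realize}, $u=h(\phi)$ for some map $\phi$ under $B$. Define $f$ to be the composite
\[
B\vee C\xrightarrow{\ 1_B\vee\sigma'\ }B\vee W\xrightarrow{\ \phi\ }B\vee W\xrightarrow{\ \rho\ }X.
\]
It is a map under $B$, and $h(f)$ is the composite of three isomorphisms
\[
h(B\vee C)\xrightarrow{\ 1\otimes\sigma'_*\ }e_0H\xrightarrow{\ u\ }eH\xrightarrow{\ h(\rho)\ }h(X).\qedhere
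\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The complex $C$ is a co-H-space by Lemma \ref{lem:dominate}. Take $f$ from Theorem \ref{thm:map} with $m=p$. It induces the identity of $\pi$, so $jf$ is a classifying map for $B\vee C$. On replacing $jf$ and $j$ by fibrations, $f$ becomes a map over $B$ whose restriction to the fibres is, up to homotopy, its lift to the universal covers. This lift is a mod $p$ homology isomorphism. By (1.2), $f$ induces a homotopy equivalence $\apcomplete{(B\vee C)}\to\apcomplete{X}$ over $B$.
\end{proof}

\end{document}
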